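\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\Er}{E_{rel}}
\newcommand{\Ev}{E_{vol}}
\newcommand{\Ed}{E_{def}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sM}{\mathsf{M}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}
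\allowdisplaybreaks

\begin{document}

\title[Weak-strong uniqueness for Mullins--Sekerka flow]
{Weak-strong uniqueness for the Mullins--Sekerka equation
in all dimensions and with boundary contact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove weak-strong uniqueness and quantitative stability for the two-phase
Mullins--Sekerka equation in every dimension $d\ge2$. The interface may meet
the boundary of the domain at any fixed angle in $(0,\pi)$. The weak solutions
need only satisfy the continuity equation, De~Giorgi's dissipation inequality,
and the Gibbs--Thomson law up to an error controlled by the energy defect.
This extends a theorem of Fischer, Hensel, Laux and Simon, which treats
$d\le3$, interfaces without boundary contact, and integer rectifiable varifold
solutions. As a consequence, Cahn--Hilliard solutions whose initial data and
initial energies converge tend to the strong solution for as long as it exists.
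The proof uses no regularity theory for the weak interface. It rests on a
nonlinear corrector to the relative entropy which is defined for arbitrary sets.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
The Mullins--Sekerka equation \cite{MS} describes the coarsening of two phases
that exchange mass by diffusion. It is a gradient flow of the interfacial
energy, it is of third order, and it has no comparison principle. Classical
solutions with closed interfaces exist for short times \cite{CHY,ES}. For
strong solutions with a right contact angle, see \cite{ARW}. Global weak
solutions were constructed by Luckhaus and Sturzenhecker \cite{LS}, Chen
\cite{Chen}, R\"oger \cite{Roeger}, and Hensel and Stinson \cite{HS}. The last
of these notions includes a sharp dissipation inequality and a contact angle.

Fischer, Hensel, Laux and Simon \cite{FHLS} proved that the solutions of
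\cite{HS} agree with the classical solution if $d\in\{2,3\}$ and the classical
interface stays away from the boundary. To our knowledge this is the strongest
result so far. We remove both restrictions and enlarge the class of weak
solutions.

The larger class contains all limits of the Cahn--Hilliard equation, so we also
obtain a result on the sharp interface limit. Convergence to the classical flow
was proved by Alikakos, Bates and Chen \cite{ABC} for specially constructed
initial data. Le \cite{Le1,Le2} proved it for $d\le3$ and data with converging
energies, assuming that the interface \emph{of the limit} remains smooth. Both
results concern closed interfaces. We need neither special data nor an
assumption on the limit.

\subsection{Weak-strong uniqueness principles for interface evolution}
We use the relative entropy method for interfaces, developed in \cite{FH} for
two-phase fluids and in \cite{FHLSmcf} for multiphase mean curvature flow. It
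was adapted to boundary contact for those problems in \cite{HL,HMa,HMo}. Our
error functional and the geometric computation in Section~\ref{sec:prelim} come
from this line of work.

The difficulty specific to Mullins--Sekerka flow is that the gradients of the
two chemical potentials jump across different surfaces. In \cite{FHLS},
Allard's theorem shows that the weak interface is a $C^1$ graph whenever the
dissipation is bounded and the error is small. A comparison potential is then
obtained from a Dirichlet problem on that graph. This reduction is not
available for $d\ge4$: an additional ball of radius $r$ contributes only
$O(r^{d-4})$ to the dissipation.

We keep from \cite{FHLS} the idea of adjusting the strong potential to the weak
interface, and the distinction between good and bad times. The adjustment,
however, is produced by adding a functional to the relative entropy. This
functional is built from mollified one-sided heights of the weak phase. Such
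heights were used by Fischer and Hensel \cite{FH} to compensate for a jump in
viscosity. What is new here is an implicit definition of the height. It is
Lipschitz for every measurable set, and its square obeys an exact chain rule
along the flow.

\subsection{Description of the model}
Let $d\ge2$, and let $\Omega\subset\R^d$ be a bounded domain with smooth
boundary and inner unit normal $\nu$. Fix a contact angle $\alpha\in(0,\pi)$
and put $\sigma=\cos\alpha$. For $\chi\in BV(\Omega;\{0,1\})$ we write
$\nabla\chi=n|\nabla\chi|$, a measure on $\Omega$, and
\[
P(\chi)=|\nabla\chi|(\Omega)+\sigma\int_{\p\Omega}\chi\,d\Hd .
\]
If $\Gamma$ denotes the interface of $\chi$, the Mullins--Sekerka problem reads
\begin{equation}\label{MS}
\begin{aligned}
\p_t\chi&=\Delta u\ \text{ in }\Omega,&\qquad \p_\nu u&=0\ \text{ on }\p\Omega,\\
u&=-\nabla_\Gamma\cdot n\ \text{ on }\Gamma,& n\cdot\nu&=\sigma\ \text{ on }\Gamma\cap\p\Omega .
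\end{aligned}
\end{equation}
We call $Y\in C^1(\overline\Omega;\R^d)$ \emph{tangential} if $Y\cdot\nu=0$ on
$\p\Omega$. With $(\nabla Y)_{ij}=\p_jY_i$, the first variation of $P$ in such a
direction is
\[
P'(\chi;Y)=\int_\Omega(\Id-n\otimes n):\nabla Y\,d|\nabla\chi|
+\sigma\int_{\p\Omega}\chi\,(\Id-\nu\otimes\nu):\nabla Y\,d\Hd .
\]
For a $C^2$ interface, the second line of \eqref{MS} gives the weak
Gibbs--Thomson law
\begin{equation}\label{GT}
P'(\chi;Y)=\int_\Omega\chi\,\nabla\cdot(uY)\,dx\qquad\text{for all tangential }Y.
\end{equation}
Throughout, $\|\cdot\|$ is the $L^2$ norm.

\section{Main result}

The two notions of solution are given in Definitions~\ref{def:strong}
and~\ref{def:weak} below.

\begin{theorem}[Weak-strong uniqueness and stability]\label{thm}
Let $d\ge2$ and $\sigma\in(-1,1)$. Let $(\bar\chi,\bar u)$ be a strong solution
of \eqref{MS} on $[0,T]$ with interface $\Gamma(t)$. Let $(\chi,E,u,w)$ be a
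dissipative solution with initial data $(\chi_0,E_0)$. The error functional
$\E\ge0$ defined in \eqref{error} satisfies
$\|\chi(t)-\bar\chi(t)\|_{L^1}^2\le C\E(t)$ and
\[
\E(t)=0\quad\Longleftrightarrow\quad
\chi(t)=\bar\chi(t)\ \text{ and }\ E(t)=P(\bar\chi(t)).
\]
For almost every $t\in(0,T)$ the following hold.
\begin{enumerate}
\item[i)] If $\sigma=0$, or if $\Gamma$ does not meet $\p\Omega$, then
$\E(t)\le C\,\E(0)$.
\item[ii)] In all cases, $\E(t)\le C_\eta\big(\E(0)+\E(0)^{1-\eta}\big)$ for
every $\eta\in(0,1)$.
\end{enumerate}
The constants depend only on $\Omega$, $\sigma$, $T$, the strong solution, the
number $\kappa$ in \eqref{defect} and, in \emph{ii)}, on $\eta$.

In particular, if $\chi_0=\bar\chi(0)$ and $E_0=P(\chi_0)$, then
$\chi=\bar\chi$, $E=P(\bar\chi)$, $\nabla u=\nabla\bar u$ and $w=\bar u$ almost
everywhere.
\end{theorem}

Fix $\gamma\in[0,\frac12)$ and put $d_\Omega=\dist(\cdot,\p\Omega)$. Let $\W^k$
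be the space of $g\in W^{k,\infty}_{loc}(\Omega)$ with finite norm
$\|g\|_{W^{k-1,\infty}}+\|d_\Omega^\gamma\nabla^kg\|_{L^\infty}$. This is an
algebra, and it embeds into $C^{k-1}(\overline\Omega)\cap H^k(\Omega)$.

\begin{definition}[Strong solutions]\label{def:strong}
Let $s_*\in C^\infty(\overline\Omega)$ have $0$ as a regular value, also after
restriction to $\p\Omega$, and let $\Gamma_*=\{s_*=0\}\ne\emptyset$. Let $X_t$
be diffeomorphisms of $\overline\Omega$ with
\[
X\in C^1([0,T];\W^3)\cap C^2([0,T];C^0(\overline\Omega)).
\]
Put $s=s_*\circ X_t^{-1}$ and $B=\p_tX_t\circ X_t^{-1}$. Let $\bar\chi$ be the
indicator of $\{s<0\}$, with interface $\Gamma=\{s=0\}$ and inner normal
$\bar n$. We call $(\bar\chi,\bar u)$ a \emph{strong solution} if
$\bar u\circ X\in C^1([0,T];\W^1)$, the second line of \eqref{MS} holds, and
\begin{equation}\label{strong}
-\int_\Omega\nabla\bar u\cdot\nabla g\,dx=\int_\Omega\bar\chi\,\nabla\cdot(gB)\,dx
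\qquad\text{for all }g\in H^1(\Omega).
\end{equation}
\end{definition}

Identity \eqref{strong} is the first line of \eqref{MS}. Every smooth solution
with closed interface is a strong solution. The weight is needed for oblique
contact. Indeed, if $\nabla\bar u$ were continuous up to the contact line from
both sides, its jump $-(B\cdot\bar n)\bar n$ would be tangent to $\p\Omega$.
For $\sigma\ne0$ the contact line could then not move.

\begin{definition}[Dissipative solutions]\label{def:weak}
Let $\chi_0\in BV(\Omega;\{0,1\})$ and $E_0\ge P(\chi_0)$. Let
$\chi\in C([0,T];L^1(\Omega))$ with $\chi(0)=\chi_0$ and
$\chi(t)\in BV(\Omega;\{0,1\})$, let $E\in L^\infty(0,T)$, and let
$u,w\in L^2(0,T;H^1(\Omega))$. We call $(\chi,E,u,w)$ a \emph{dissipative
solution} if the following hold.
\begin{enumerate}
\item[i)] For all $g\in H^1(\Omega\times(0,T))$ and $t\in[0,T]$,
\begin{equation}\label{cont}
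\Big[\int_\Omega\chi g\,dx\Big]_0^t
=\int_0^t\!\!\int_\Omega\chi\,\p_tg-\nabla u\cdot\nabla g\,dx\,dt'.
\end{equation}
\item[ii)] There is $\kappa\ge0$ such that, for a.e.\ $t$, the energy defect
$\Ed=E-P(\chi)$ is nonnegative and all tangential $Y$ satisfy
\begin{equation}\label{defect}
\Big|P'(\chi;Y)-\int_\Omega\chi\,\nabla\cdot(wY)\,dx\Big|
\le\kappa\,\|\nabla Y\|_{L^\infty}\Ed .
\end{equation}
\item[iii)] For a.e.\ $t$,
\begin{equation}\label{diss}
E(t)+\frac12\int_0^t\|\nabla u\|^2+\|\nabla w\|^2\,dt'\le E_0 .
\end{equation}
\end{enumerate}
We set $E(0)=E_0$.
\end{definition}

Time continuity is no restriction. After a change on a null set of times, it
follows from \eqref{cont} and the bound on the perimeter. Bounding the error in
an equation by the energy defect is a device from fluid mechanics, see
\cite{FGSW}. It covers varifold solutions, with no assumption of
rectifiability, integrality or orientation.

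\begin{proposition}[Varifold solutions are dissipative]\label{prop:var}
Let $\sigma\ge0$, $\chi\in BV(\Omega;\{0,1\})$ and $w\in H^1(\Omega)$. Let $V$
be a finite nonnegative measure on $\overline\Omega\times\mathbb S^{d-1}$ whose
mass measure satisfies
$|V|\ge|\nabla\chi|+\sigma\chi\,\Hd\llcorner\p\Omega$. Assume that
\[
\int(\Id-p\otimes p):\nabla Y(x)\,dV(x,p)=\int_\Omega\chi\,\nabla\cdot(wY)\,dx
\]
for all tangential $Y$. Then \eqref{defect} holds with
$E=|V|(\overline\Omega)$ and $\kappa=\sqrt d$.
\end{proposition}

The case $\sigma<0$ reduces to this one by exchanging the phases. Thus the
solutions of \cite[Definition~1]{FHLS} are dissipative solutions. So are those
of \cite{HS}, written in terms of their two potentials, for any contact angle.

For the Cahn--Hilliard equation, let $W(c)=18c^2(1-c)^2$, so that
$\int_0^1\sqrt{2W}=1$. Let
$E_\eps(c)=\int_\Omega\frac\eps2|\nabla c|^2+\frac1\eps W(c)\,dx$. We consider
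solutions of
\begin{equation}\label{CH}
\p_tc_\eps=\Delta w_\eps,\qquad
w_\eps=-\eps\Delta c_\eps+\tfrac1\eps W'(c_\eps),\qquad
\p_\nu c_\eps=\p_\nu w_\eps=0\ \text{ on }\p\Omega
\end{equation}
in the usual class. That is,
$c_\eps\in C([0,T];L^2)\cap L^2(0,T;H^2)$, $w_\eps\in L^2(0,T;H^1)$, and
$E_\eps(c_\eps(t))+\int_0^t\|\nabla w_\eps\|^2\le E_\eps(c_\eps(0))$ for all $t$.

\begin{corollary}[Sharp interface limit]\label{cor}
Let $d\ge2$ and $\sigma=0$, and let $(\bar\chi,\bar u)$ be a strong solution on
$[0,T]$, with or without boundary contact. Assume that
$c_\eps(0)\to\bar\chi(0)$ in $L^1(\Omega)$ and
$E_\eps(c_\eps(0))\to P(\bar\chi(0))$. Then $c_\eps\to\bar\chi$ in
$C([0,T];L^2(\Omega))$ and $\nabla w_\eps\to\nabla\bar u$ in
$L^2(\Omega\times(0,T))$. Moreover, $E_\eps(c_\eps(t))\to P(\bar\chi(t))$ for
every $t$.
\end{corollary}

\begin{remark}
If $\sigma=0$ and $\Gamma$ is closed, one can take $X_t$ to be the identity
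near $\p\Omega$, and our proof needs only $\p\Omega\in C^2$. In case i) it
yields a functional $\F$, comparable to $\E$, with
$\F(t)\le\F(0)+C\int_0^t\F$. This is the form of the estimate in
\cite[Theorem~1]{FHLS}.

Two questions are left open. We do not know whether the loss $\eta$ in ii) can
be removed. Also, we do not construct strong solutions with boundary contact.
In particular, we do not claim that the solutions of \cite{ARW} have the
regularity required in Definition~\ref{def:strong}.
\end{remark}

\section{Overview of the strategy}

We fix a strong solution and a dissipative solution, and write
\[
f=\chi-\bar\chi,\qquad z=u-\bar u,\qquad v=w-\bar u,\qquad
D_t=\p_t+B\cdot\nabla .
\]
Constants $c,C>0$ have the dependencies listed in Theorem~\ref{thm}, and further
dependencies are shown by subscripts. The time variable is usually suppressed.
Note that $B$ is tangential, that $D_ts=0$, and that $|s|$ is comparable to
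$\dist(\cdot,\Gamma)$. We extend the normal $\bar n$ as follows.

\begin{lemma}[Extension of the normal]\label{lem:xi}
There is a vector field $\xi$ with $\xi\circ X\in C^1([0,T];\W^2)$ such that
$\xi=\bar n$ on $\Gamma$, $\xi\cdot\nu=\sigma$ on $\p\Omega$, and
\[
|\xi|\le1-cs^2,\qquad \big|D_t|\xi|^2\big|\le Cs^2 .
\]
\end{lemma}

As in \cite{FHLS}, we measure the error by
\begin{equation}\label{error}
\begin{gathered}
\Er=E+\int_\Omega\chi\,\nabla\cdot\xi\,dx
=\Ed+\int_\Omega(1-\xi\cdot n)\,d|\nabla\chi|,\\
\Ev=\int_\Omega|f||s|\,dx,\qquad \E=\Er+\Ev .
\end{gathered}
\end{equation}
The two expressions for $\Er$ agree by the Gauss--Green formula. The
characterization of $\E=0$ in Theorem~\ref{thm} is immediate. By
Lemma~\ref{lem:xi}, every unit vector $n$ satisfies
\begin{equation}\label{tilt}
|n-\xi|^2+s^2+(1-|\xi|^2)\le C(1-\xi\cdot n).
\end{equation}

\subsection{Coercivity}
Put $\theta=\bar u+\nabla\cdot\xi$. Since $|\xi|$ is maximal on $\Gamma$, we
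have $\nabla\cdot\xi=\nabla_\Gamma\cdot\bar n$ there. Hence $\theta$ and
$D_t\theta$ vanish on $\Gamma$. Both are bounded in $\W^1$. We also use the
weak norm
\[
N=\|f\|^2_{H^1(\Omega)^*}.
\]

\begin{lemma}[Control of bulk terms]\label{lem:coer}
For all $g\in H^1(\Omega)$,
\begin{equation}\label{dual}
\int_\Omega|f||g|\,dx\le C\Ev^{1/2}\|g\|_{H^1}.
\end{equation}
In particular $\|f\|_{L^1}^2+N\le C\Ev$. Moreover, for every $\delta>0$,
\begin{equation}\label{interp}
\Ev+\int_\Omega|f|\big(|\theta|+|D_t\theta|\big)\,dx\le\delta\E+C_\delta N .
\end{equation}
\end{lemma}

\subsection{Preliminary relative entropy inequality}
We do not differentiate $\Er$ itself, but
\[
\G=E-P(\bar\chi)-\int_\Omega f\bar u\,dx=\Er-\int_\Omega f\theta\,dx .
\]

\begin{lemma}[Preliminary inequality]\label{lem:prelim}
For a.e.\ $t$ we have $\G(t)\le\G(0)+\int_0^tI\,dt'$, where
\begin{equation}\label{I}
I=-\frac12\|\nabla z\|^2-\frac12\|\nabla v\|^2
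-\int_\Omega f\,\nabla\cdot(vB)\,dx+R,\qquad |R|\le C\E .
\end{equation}
In addition, $I\le-\frac12\|\nabla z\|^2+C$.
\end{lemma}

\subsection{The corrector}
The obstacle in \eqref{I} is the term $\int fB\cdot\nabla v$. Young's
inequality would leave $\|f\|_{L^1}$, which is only of order $\E^{1/2}$. We
therefore add to $\G$ a functional $\Phi$ of $\chi$ whose variational
derivative $\phi$ satisfies $\nabla\phi\approx fB$ when tested against
gradients. In effect, this replaces $\bar u$ by $\bar u-\phi$.

\begin{proposition}[Corrector]\label{prop:corr}
There are an absolutely continuous function $\Phi\colon[0,T]\to\R$ and a
function $\phi\in L^\infty(0,T;W^{1,\infty}(\Omega))$ with
\begin{equation}\label{size}
|\Phi|\le C\Ev,\qquad\|\phi\|_{W^{1,\infty}}\le C,\qquad
\|\phi\|_{W^{1,1}}\le C\E^{1/2},
\end{equation}
such that for a.e.\ $t$
\begin{equation}\label{chain}
\frac{d\Phi}{dt}=-\int_\Omega\nabla z\cdot\nabla\phi\,dx
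-\int_\Omega f\,\nabla\cdot(\phi B)\,dx+R_\Phi,\qquad|R_\Phi|\le C\Ev .
\end{equation}
Moreover, define
\[
\varrho=\sup\Big\{\int_\Omega(\nabla\phi-fB)\cdot\nabla g\,dx:\
g\in H^1(\Omega),\ \|\nabla g\|\le1\Big\}.
\]
Then $\varrho^2\le C\E$ in case \emph{i)} of Theorem~\ref{thm}. In all cases,
\begin{equation}\label{resid}
\varrho^2\le C\Big(\E+\ell+\log(2/\ell)\,(\Ev\E)^{1/2}\Big)
\qquad\text{for every }\ell\in(0,1].
\end{equation}
\end{proposition}

\subsection{The mean of the potential at good times}
The dissipation controls only the gradient of $v+\phi$. The Gibbs--Thomson law
supplies its mean.

\begin{lemma}[Estimate at good times]\label{lem:mean}
There is $c_0>0$ such that, for a.e.\ $t$ with $\E(t)\le c_0$,
\[
\|v+\phi\|_{H^1}\le C\big(\|\nabla(v+\phi)\|+\E^{1/2}\big).
\]
\end{lemma}

\section{Proof of Theorem~\ref{thm}}

\textit{Step 1: The corrected entropy.}
Put $\tilde z=z+\phi$ and $\tilde v=v+\phi$. Adding \eqref{I} and \eqref{chain}
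and completing squares gives
\begin{equation}\label{sum}
\begin{aligned}
I+\frac{d\Phi}{dt}={}&-\frac12\|\nabla\tilde z\|^2-\frac12\|\nabla\tilde v\|^2
+\int_\Omega(\nabla\phi-fB)\cdot\nabla\tilde v\,dx\\
&-\int_\Omega f\tilde v\,\nabla\cdot B\,dx+R+R_\Phi .
\end{aligned}
\end{equation}
If $\E\le c_0$, then \eqref{dual}, Lemma~\ref{lem:mean} and Young's inequality
yield
\begin{equation}\label{step1}
I+\frac{d\Phi}{dt}\le-\frac12\|\nabla\tilde z\|^2+C(\E+\varrho^2).
\end{equation}
If $\E>c_0$, we use the last assertion of Lemma~\ref{lem:prelim} together with
\eqref{size} and \eqref{chain}. They bound the left side of \eqref{step1} by
$-\frac12\|\nabla\tilde z\|^2+C$. Hence \eqref{step1} holds for a.e.\ $t$.

\textit{Step 2: The weak norm.}
Let $g\in H^2(\Omega)$ solve $g-\Delta g=f$ with $\p_\nu g=0$, so that
$N=\|g\|_{H^1}^2$. By \eqref{cont} and \eqref{strong}, we have
$f\in H^1(0,T;H^1(\Omega)^*)$ and
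\[
\frac12\frac{dN}{dt}=-\int_\Omega\nabla z\cdot\nabla g\,dx
=\int_\Omega\big(-\nabla\tilde z+(\nabla\phi-fB)+fB\big)\cdot\nabla g\,dx .
\]
Since $B\cdot\nu=\p_\nu g=0$, integration by parts gives
\[
\int_\Omega fB\cdot\nabla g\,dx
=\int_\Omega gB\cdot\nabla g+\nabla g\cdot\nabla B\,\nabla g
-\tfrac12(\nabla\cdot B)|\nabla g|^2\,dx\le CN .
\]
Therefore, for every $K\ge1$,
\begin{equation}\label{step2}
\frac K2\frac{dN}{dt}\le\frac12\|\nabla\tilde z\|^2+\varrho^2+CK^2N .
\end{equation}

\textit{Step 3: Stability.}
Define $\F=\G+\Phi+\frac K2N$. By \eqref{interp} and \eqref{size},
\[
|\G+\Phi-\E|\le\tfrac12\E+CN .
\]
So there is $K_0\ge1$ such that, for all $K\ge K_0$,
\[
\tfrac14(\E+KN)\le\F\le2(\E+KN)\le CK\E .
\]
By \eqref{step1} and \eqref{step2}, for a.e.\ $t$,
\begin{equation}\label{gron}
\F(t)\le\F(0)+C\int_0^tK\F+\varrho^2\,dt',
\end{equation}
with $C$ independent of $K$. In case i) we take $K=K_0$, use
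$\varrho^2\le C\E$, and apply Gr\"onwall's inequality.

In the general case, fix $\delta,\ell\in(0,1]$ and take
$K=K_0+\delta\log(2/\ell)$. By \eqref{interp},
$(\Ev\E)^{1/2}\le\delta\E+C_\delta N$. Hence \eqref{resid} gives
$\varrho^2\le C\ell+(CK+C_\delta)\F$, and \eqref{gron} implies
\[
\E(t)\le C_\delta K\,(2/\ell)^{C\delta T}\big(\E(0)+\ell\big).
\]
The constant in the exponent does not depend on $\delta$. Choosing $\delta$
small, we obtain $\E(t)\le C_\eta\ell^{-\eta}(\E(0)+\ell)$. Now take
$\ell=\min\{\E(0),1\}$ if $\E(0)>0$, and let $\ell\to0$ otherwise. This proves ii).

\textit{Step 4: Uniqueness.}
If $\E(0)=0$, then $\E=0$ a.e. Thus $f$, $\phi$, $\G$ and $R$ vanish.
Lemma~\ref{lem:prelim} gives $\nabla z=\nabla v=0$, and Lemma~\ref{lem:mean}
gives $v=0$. \qed

\section{Weak-strong stability estimates}

\subsection{Proof of Lemma~\ref{lem:xi}: Extension of the normal}
By transversality, there is a smooth tangential vector field along which $s_*$
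increases at unit rate near $\Gamma_*$. We may multiply $s_*$ by a large
constant. The flow of this field, suitably rescaled, then identifies
$\{|s_*|\le1\}$ with $\Gamma_*\times[-1,1]$. The part of $\p\Omega$ in this set
corresponds to $\p\Gamma_*\times[-1,1]$. Composing with $X_t$, we obtain
coordinates on the tube $\{|s|\le1\}$ and a projection $\pi$ of the tube onto
$\Gamma$. This projection maps points of $\p\Omega$ to $\Gamma\cap\p\Omega$.

Extend $\nu$ smoothly to $\overline\Omega$ with $|\nu|<1$ in $\Omega$. On the
tube, put
\[
\xi_0=-\frac{\nabla s}{|\nabla s|},\qquad q=\xi_0\cdot\nu,\qquad q_0=q\circ\pi,
\]
\[
\lambda=q_0\sqrt{\frac{1-q^2}{1-q_0^2}}-q,\qquad
\xi_1=\frac{\xi_0+\lambda\nu}{|\xi_0+\lambda\nu|}.
\]
On $\Gamma$ we have $|q|<1$ and $\lambda=0$. So these quantities are well
defined if the tube is thin enough, and $\xi_1=\bar n$ on $\Gamma$. On
$\p\Omega$ we have $q_0=\sigma$. There $\xi_0+\lambda\nu$ has tangential part of
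length $\sqrt{1-q^2}$ and normal component
$\sigma\sqrt{(1-q^2)/(1-\sigma^2)}$. Hence $\xi_1\cdot\nu=\sigma$. If $\Gamma$
is closed, one may simply take $\xi_1=\xi_0$.

Choose $\beta\in C_c^\infty((-1,1);[0,1])$ with $1-\beta(s)$ comparable to
$\min\{s^2,1\}$, and set
\[
\xi=\beta(s)\,\xi_1+(1-\beta(s))\,\sigma\nu .
\]
The regularity follows from that of $X$, and the values on $\Gamma$ and
$\p\Omega$ are as claimed. Also $|\xi|\le1-(1-|\sigma|)(1-\beta)$. Finally,
$|\xi|^2=1+(1-\beta)r$ with $r$ and $D_tr$ bounded. Since $D_t\beta(s)=0$, this
gives $|D_t|\xi|^2|\le Cs^2$. \qed

\subsection{Charts and slices}\label{sec:charts}
Let $Q_r=(-r,r)^{d-1}$. Cover $\Gamma_*$ by finitely many charts which are
smooth up to the closure of their domains. \emph{Interior charts} are defined on
$Q_2$ and stay at a positive distance from $\p\Omega$. \emph{Boundary charts}
are defined on $Q_2\cap\{y_1\ge0\}$, with $\{y_1=0\}$ corresponding to
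$\p\Gamma_*$. We arrange that the images of $Q_1$ already cover $\Gamma_*$.

Together with the coordinate $s$, each chart gives a parametrization
$\Xi_t(y,s)$, $|s|<1$, of a part of the tube. It satisfies
$\p_t\Xi_t=B\circ\Xi_t$. We denote its Jacobian by $J$. We use the same symbol
for a function and its pull-back, and we write $\nabla'=\nabla_y$. In a
boundary chart, $d_\Omega$ is comparable to $y_1$. There we write $y=(y_1,y'')$
and extend functions evenly across $\{y_1=0\}$. In every chart,
$\bar\chi=\one_{\{s<0\}}$. Hence $sf\ge0$ and $\nabla'f=\nabla'\chi$.

Fix a radial mollifier $\rho=\rho_0^2$ on $\R^{d-1}$, with $\rho_0$ smooth and
supported in the unit ball, and put $\rho_r=r^{1-d}\rho(\cdot/r)$. For $G\ge0$
on $Q_1$, extended by zero, let $MG=\sup_{0<r\le1}\rho_r*G$. The maximal theorem
gives $\|MG\|\le C\|G\|$. Fix also an even cutoff
$\zeta\in C_c^\infty((-1,1);[0,1])$ with $\zeta=1$ on $[-\frac12,\frac12]$.

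\begin{lemma}[Slicing]\label{lem:slice}
In each chart, the following hold on $Q_2\times(-1,1)$.
\begin{enumerate}
\item[a)] $\int|s|\,d|\nabla'\chi|\le C\E$.
\item[b)] For every bounded measurable $G\ge0$ on $Q_1$,
\[
\int MG(y)\,d|\nabla'\chi|
\le C\E^{1/2}\big(\|G\|+\|G\|_{L^\infty}\E^{1/2}\big).
\]
\item[c)] For all $y$ outside a set of measure at most $C\E$, there is
$k_0(y)\in[-1,1]$ with $\chi(y,\cdot)=\one_{\{s<k_0(y)\}}$.
\item[d)] $\int_{-1}^1|s|\,\big(\esssup_{y_1}\int|f|\,dy''\big)\,ds\le C\E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\hat n=(\hat n',\hat n_s)$ be the normal of $\chi$ in the chart, that is,
the normalization of $(\nabla\Xi_t)^{\mathsf T}n$. The same operation maps
$\xi_0$ to $-e_s$, and $|\xi-\xi_0|\le C|s|$. Thus \eqref{tilt} gives
\[
\int\big(|\hat n+e_s|^2+s^2\big)\,d|\nabla\chi|\le C\E .
\]
Since $|\hat n'|\le|\hat n+e_s|$, this implies a).

Next, $1+\hat n_s=\frac12|\hat n+e_s|^2$. The measure $\p_s\chi$ and its
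positive part are obtained by integrating the corresponding measures of the
slices $\chi(y,\cdot)$, see \cite[Section~3.11]{AFP}. The slices having an
upward jump therefore form a set of measure at most
$\int(1+\hat n_s)\,d|\nabla\chi|\le C\E$. The other slices are nonincreasing,
which proves c).

On each slice, the integral of $-\p_s\chi$ is at most $1$. Using
$|\nabla\chi|=(1+\hat n_s)|\nabla\chi|-\p_s\chi$, we get
\[
\int(MG)^2\,d|\nabla\chi|\le C\|G\|_{L^\infty}^2\E+\|MG\|^2 .
\]
Now b) follows from the Cauchy--Schwarz inequality.

For a.e.\ $s$, the essential supremum in d) is at most
$C\int|f(\cdot,s)|\,dy+|\nabla'\chi(\cdot,s)|(Q_2)$. So d) follows from a).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:coer}: Control of bulk terms}
\textit{Step 1: Proof of \eqref{dual}.}
Outside the tube, $\int f^2\le\Ev$. In a chart, $|f|\le1$ implies
$(\int|f|\,ds)^2\le4\int|f||s|\,ds$. Also
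$\int\sup_sg^2\,dy\le C\|g\|_{H^1}^2$. The Cauchy--Schwarz inequality gives
\eqref{dual}.

\textit{Step 2: The bound on $\Ev$.}
Let $0<r\le\frac12$ and $0<\lambda<1$. We first treat the region $|s|\ge r$.
Multiply $f$ by a cutoff in $s$ which equals $1$ for $|s|\ge r$ and $0$ for
$|s|\le r/2$. Call the product $G$, and extend it by zero to $\R^d$. By
\eqref{tilt} and the trace theorem, $\|G\|_{BV(\R^d)}\le C_r\E$. The
mollification $G_\lambda$ of $G$ at scale $\lambda$ satisfies
$|G_\lambda|\le C_{r,\lambda}N^{1/2}$. Since $|G|\le1$,
\[
\int_{\{|s|\ge r\}}|f|\,dx\le\|G\|^2
\le4\|G-G_\lambda\|_{L^1}+2\|G_\lambda\|^2
\le C_r\lambda\E+C_{r,\lambda}N .
\]

For the region $|s|<r$ we work in a chart and put $k(y)=\int\zeta f\,ds$. On the
slices in Lemma~\ref{lem:slice}~c), we have $|k|\ge\min\{|k_0|,\frac12\}$. Hence
\[
\int_{Q_1}\int_{-r}^r|f||s|\,ds\,dy\le\frac12\int_{Q_1}k^2\,dy+Cr^2\E .
\]
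On $Q_1$ we have $|\rho_\lambda*k|\le C_\lambda N^{1/2}$. The bounded function
$G=|k-\rho_\lambda*k|$ satisfies
$G\le\lambda\int_0^1\rho_{\tau\lambda}*|\nabla k|\,d\tau$ a.e.\ on $Q_1$. By
Lemma~\ref{lem:slice}~b),
\[
\|G\|^2\le\lambda\int MG\,d|\nabla'\chi|
\le C\lambda\E^{1/2}\big(\|G\|+\E^{1/2}\big),
\]
so $\|G\|^2\le C\lambda\E$. Altogether,
$\Ev\le(Cr^2+C_r\lambda)\E+C_{r,\lambda}N$. Choosing first $r$ and then
$\lambda$ small gives $\Ev\le\delta\E+C_\delta N$.

\textit{Step 3: The terms with $\theta$.}
Outside the tube and in interior charts, $|\theta|+|D_t\theta|\le C|s|$. In a
boundary chart, integration from $s=0$ gives
$|\theta|+|D_t\theta|\le C|s|\,|y_1|^{-\gamma}$. Splitting at $|y_1|=r$ and
using Lemma~\ref{lem:slice}~d), we find
\[
\int|f||s|\,|y_1|^{-\gamma}\,dy\,ds\le Cr^{1-\gamma}\E+Cr^{-\gamma}\Ev .
\]
Together with Step 2, this proves \eqref{interp}. \qed

\subsection{Proof of Lemma~\ref{lem:prelim}: Preliminary inequality}\label{sec:prelim}
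\textit{Step 1: The dissipative terms.}
By \eqref{GT} and \eqref{strong},
\[
\frac{d}{dt}P(\bar\chi)=P'(\bar\chi;B)=-\|\nabla\bar u\|^2 .
\]
The function $\bar u$ belongs to $H^1(\Omega\times(0,T))$, so we may use it in
\eqref{cont} for both solutions. With \eqref{diss}, this gives the asserted
integral inequality with
\[
I=-\frac12\|\nabla u\|^2-\frac12\|\nabla w\|^2
+\int_\Omega\nabla u\cdot\nabla\bar u-f\p_t\bar u\,dx .
\]
Clearly $I\le-\frac12\|\nabla z\|^2+C$. Completing squares, we also get
\[
I=-\frac12\|\nabla z\|^2-\frac12\|\nabla v\|^2
-\int_\Omega\nabla v\cdot\nabla\bar u+f\p_t\bar u\,dx .
\]
By \eqref{strong}, $-\int\nabla v\cdot\nabla\bar u=\int(\chi-f)\nabla\cdot(vB)$.
Using \eqref{GT} for $\bar\chi$, we arrive at \eqref{I} with
\begin{equation}\label{R}
R=\int_\Omega\chi\,\nabla\cdot(wB)\,dx-P'(\bar\chi;B)
-\int_\Omega f\big(D_t\bar u+\bar u\,\nabla\cdot B\big)\,dx .
\end{equation}

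\textit{Step 2: An auxiliary field.}
Let $Z=D_t\xi+(\nabla\cdot B)\xi-\nabla B\,\xi\in C^1(\overline\Omega)$. Direct
differentiation gives
\begin{equation}\label{divZ}
\nabla\cdot Z=D_t(\nabla\cdot\xi)+(\nabla\cdot B)(\nabla\cdot\xi).
\end{equation}
On $\p\Omega$, put $\xi'=\xi-\sigma\nu$. Differentiate $\xi\cdot\nu=\sigma$
along the flow, and $B\cdot\nu=0$ along $\xi'$. Since the second fundamental
form of $\p\Omega$ is symmetric,
\[
\nu\cdot D_t\xi=-\xi'\cdot\nabla\nu\,B=-B\cdot\nabla\nu\,\xi'
=\nu\cdot\nabla B\,\xi' .
\]
Hence $Z\cdot\nu=\sigma(\Id-\nu\otimes\nu):\nabla B$. The boundary terms in the
Gauss--Green formula therefore cancel, and
\begin{equation}\label{pid}
P'(\chi;B)+\int_\Omega\chi\,\nabla\cdot Z\,dx=\int_\Omega\Pi\,d|\nabla\chi|,
\qquad\Pi=\nabla\cdot B-n\cdot\nabla B\,n-Z\cdot n .
\end{equation}

\textit{Step 3: The bound on $R$.}
Put $b=\xi\cdot\nabla B\,\xi$. Since
$D_t\nabla s=-(\nabla B)^{\mathsf T}\nabla s$, the Lipschitz field
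$r=D_t\xi+(\nabla B)^{\mathsf T}\xi-b\,\xi$ vanishes on $\Gamma$. So
$|r|\le C|s|$. Expanding, we find
\begin{align*}
\Pi={}&(\nabla\cdot B)(1-\xi\cdot n)-(n-\xi)\cdot\nabla B\,(n-\xi)
-(n-\xi)\cdot r\\
&+b\,\big((1-\xi\cdot n)-(1-|\xi|^2)\big)-\tfrac12D_t|\xi|^2 .
\end{align*}
Thus $|\Pi|\le C(1-\xi\cdot n)$ by \eqref{tilt} and Lemma~\ref{lem:xi}. In
particular, the right side of \eqref{pid} vanishes when $\chi$ is replaced by
$\bar\chi$. Subtracting the two versions of \eqref{pid} and using \eqref{divZ},
we rewrite \eqref{R} as
\begin{align*}
R={}&\Big(\int_\Omega\chi\,\nabla\cdot(wB)\,dx-P'(\chi;B)\Big)
+\int_\Omega\Pi\,d|\nabla\chi|\\
&-\int_\Omega f\big(D_t\theta+\theta\,\nabla\cdot B\big)\,dx .
\end{align*}
The three terms are bounded by $C\E$, by \eqref{defect}, \eqref{error} and
Lemma~\ref{lem:coer} respectively. \qed

\subsection{Proof of Lemma~\ref{lem:mean}: Estimate at good times}
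Take $\omega\in C_c^\infty(\Omega)$ with $\omega\ge0$ and $\omega\not\equiv0$ on
$\Gamma_*$. Put $Y=-(\omega\circ X_t^{-1})\xi$. Then $Y$ is bounded in
$W^{2,\infty}$, the gradient $\nabla\bar u$ is bounded on its support, and
$\int\bar\chi\,\nabla\cdot Y\ge2c$ for some $c>0$. If $c_0$ is small and
$\E\le c_0$, then \eqref{dual} gives $\int\chi\,\nabla\cdot Y\ge c$. Moreover
$|\nabla\chi|(\Omega)\le C$.

Let $Z_Y=(\nabla\cdot Y-\xi\cdot\nabla Y\,\xi)\xi$. The Gauss--Green formula
gives
\[
\Big|P'(\chi;Y)+\int_\Omega\chi\,\nabla\cdot Z_Y\,dx\Big|
\le C\int_\Omega|n-\xi|\,d|\nabla\chi|\le C\E^{1/2}.
\]
For $\bar\chi$ the left side is zero. Since $\|f\|_{L^1}\le C\E^{1/2}$, it
follows that $|P'(\chi;Y)-P'(\bar\chi;Y)|\le C\E^{1/2}$. Now \eqref{defect},
\eqref{GT} and \eqref{size} imply
\[
\Big|\int_\Omega\chi\,\nabla\cdot\big((v+\phi)Y\big)\,dx\Big|\le C\E^{1/2}.
\]
Split $v+\phi$ into its mean and the remainder. Poincar\'e's inequality and
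$\int\chi\,\nabla\cdot Y\ge c$ then give the claim. \qed

\section{Proof of Proposition~\ref{prop:corr}: Construction of the corrector}

\subsection{Strategy}
On a slice where $f=\one_{(0,h)}$, we want $\p_s\phi$ to be a multiple of $f$.
So $\phi$ should be a multiple of $\min\{s,h\}$. We first define a height $h$
for an arbitrary density on a slice, in such a way that $\min\{s,h\}$ is
essentially the variational derivative of $h^2/2$. We apply this to $f$ after
smoothing in $y$ at scale $|s|$. The smoothing makes $h$ Lipschitz, and it
changes $f$ only by $O(\E)$ in $L^1$. The construction reproduces the normal
part of $fB$. The tangential part is handled by integration by parts, and it
causes a logarithm only at an oblique contact line.

\subsection{The height of a density}
For measurable $F\colon(0,1)\to[0,1]$, put
\[
q_F(k)=\int_0^1F(s)\min\{s/k,1\}\,ds-\frac k2\quad(k>0),\qquad
q_F(0)=\int_0^1F\,ds .
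\]
The function $q_F(k)+k/2$ is continuous and nonincreasing, and
$q_F(1)\le0\le q_F(0)$. So $q_F$ has a unique zero $h=h[F]\in[0,1]$. It
satisfies
\begin{equation}\label{hdef}
\int_0^1F(s)\min\{s,h\}\,ds=\frac{h^2}2 ,
\end{equation}
and $h=0$ only if $F=0$. Put $m=\int_h^1F\,ds$. Then \eqref{hdef} implies
$m\le h/2$ and $h^2\le2\int sF\,ds$. Define
\[
\psi(s)=\frac h{h-m}\min\{s,h\},
\]
with $\psi=0$ if $h=0$. Then $0\le\psi\le2\min\{s,h\}$. Also, $\psi$ is a
Lipschitz function of $(s,h,m)$ on the convex set $\{s\ge0,\ 0\le m\le h/2\}$.

\begin{lemma}[Properties of the height]\label{lem:height}
The maps $F\mapsto h$ and $F\mapsto m$ are Lipschitz for the $L^1$ norm. For
every $k\in[0,1]$,
\begin{equation}\label{close}
\|\p_s\psi-F\|_{L^1}\le9\,\|F-\one_{(0,k)}\|_{L^1}.
\end{equation}
If $t\mapsto F_t$ is a $C^1$ curve in $L^1$ with $0\le F_t\le1$, then
\begin{equation}\label{dh}
\frac d{dt}\frac{h^2}2=\int_0^1\psi\,\p_tF\,ds .
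\end{equation}
\end{lemma}

\begin{proof}
We have $|q_F-q_{F'}|\le\|F-F'\|_{L^1}$, and $q_F$ decreases at rate at least
$\frac12$. Hence $|h[F]-h[F']|\le2\|F-F'\|_{L^1}$, and the claim for $m$
follows. Since $h[\one_{(0,k)}]=k$, we obtain
$\|F-\one_{(0,h)}\|_{L^1}\le3\|F-\one_{(0,k)}\|_{L^1}$. Moreover,
\[
\|\p_s\psi-\one_{(0,h)}\|_{L^1}=\frac{mh}{h-m}\le2m
\le2\|F-\one_{(0,h)}\|_{L^1}.
\]
This proves \eqref{close}.

Where $h>0$, the implicit function theorem applies to \eqref{hdef}. It gives
$(h-m)\p_th=\int\p_tF\min\{s,h\}\,ds$, which is \eqref{dh}. Where $h=0$, both
sides of \eqref{dh} vanish, because $h\ge0$ is Lipschitz in $t$.
\end{proof}

\subsection{Regularity of the height}
For a function $F$ on $Q_2\times(0,1)$, extended by zero, let
\[
SF(y,s)=\int\rho(x)F(y+sx,s)\,dx .
\]
The operator $S$ is symmetric, and it is a contraction on $L^1$ and on $L^2$.
In a given chart, we define
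\[
F_\pm(y,s)=\pm\zeta(s)f(y,\pm s)\in[0,1],\qquad 0<s<1 .
\]

\begin{lemma}[Estimates for the height]\label{lem:reg}
Let $F\colon Q_2\times(0,1)\to[0,1]$ be measurable. For $y\in Q_1$, let $h(y)$,
$m(y)$ and $\psi(y,\cdot)$ be associated with the density $SF(y,\cdot)$. Then
$h$, $m$ and $\psi$ are Lipschitz, with constants independent of $F$. If
$F=F_\pm$, then $\|h\|^2\le C\Ev$ and
\begin{equation}\label{reg}
\|\nabla h\|^2+\|\nabla'\psi\|^2+\|SF-F\|^2+\|\p_s\psi-F\|^2\le C\E .
\end{equation}
The norms are taken over $Q_1$ or $Q_1\times(0,1)$.
\end{lemma}

\begin{proof}
\textit{Step 1: The Lipschitz bound.}
Since $\rho=\rho_0^2$ and $0\le F\le1$, the Cauchy--Schwarz inequality gives
\[
|\nabla'SF|\le\frac Cs\,(SF)^{1/2}.
\]
The map $y\mapsto SF(y,\cdot)\in L^1(0,1)$ is continuous, so $h$ and $m$ are
continuous. The left side of \eqref{hdef}, with $SF$ in place of $F$, is a $C^1$
function of $(y,h)$ for $h>0$. On the open set $\{h>0\}$, the implicit function
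theorem therefore gives
\[
(h-m)\nabla h=\int_0^1\nabla'SF\,\min\{s,h\}\,ds .
\]
On the same set, $m$ is locally Lipschitz and
$|\nabla m|\le|\nabla h|+\int_h^1|\nabla'SF|\,ds$. Hence
$G=|\nabla h|+|\nabla m|$ satisfies
\begin{equation}\label{G}
G\le C\int_0^1|\nabla'SF|\min\{s/h,1\}\,ds .
\end{equation}
The part of this integral over $(0,h)$ is at most $C$. The remaining part is at
most
\[
C\int_h^1(SF)^{1/2}\,\frac{ds}s\le C\Big(\frac mh\Big)^{1/2}\le C .
\]
The continuous functions $h$ and $m$ vanish outside $\{h>0\}$. So they are
Lipschitz on $Q_1$, with $G=0$ a.e.\ on $\{h=0\}$. Consequently $\psi$ is
Lipschitz too, and $|\nabla'\psi|\le CG$.

\textit{Step 2: The integral bounds.}
Let $F=F_\pm$. The inequality $h^2\le2\int s\,SF\,ds$ gives $\|h\|^2\le C\Ev$.
By \eqref{G}, Lemma~\ref{lem:slice}~b) and the bound $G\le C$,
\[
\|G\|^2\le C\int_0^1\!\!\int(\rho_s*G)\,d|\nabla'F(\cdot,s)|\,ds
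\le C\int MG\,d|\nabla'\chi|\le C\E^{1/2}\big(\|G\|+\E^{1/2}\big).
\]
Thus $\|G\|^2\le C\E$. By Lemma~\ref{lem:slice}~a),
\[
\|SF-F\|_{L^1}\le\int|s|\,d|\nabla'\chi|\le C\E .
\]
By Lemma~\ref{lem:slice}~c), there is $k\colon Q_1\to[0,1]$ with
$\|F-\one_{\{s<k(y)\}}\|_{L^1}\le C\E$. Here the cutoff $\zeta$ contributes at
most $C\Ev$. Applying \eqref{close} to $SF(y,\cdot)$, we get
$\|\p_s\psi-F\|_{L^1}\le C\E$. Both $SF-F$ and $\p_s\psi-F$ are bounded, so
their $L^1$ bounds imply \eqref{reg}.
\end{proof}

\subsection{The corrector and its chain rule}
Take a smooth partition of unity on $\Gamma_*$ subordinate to the images of
$Q_1$. In a chart, let $\omega(y)$ be the corresponding member. At $s=0$, split
the velocity into normal and tangential parts:
\begin{equation}\label{split}
\omega JB=a\,\nabla s+\sum_{k=1}^{d-1}b_k\,\p_{y_k}\Xi_t .
\end{equation}
The coefficients $a(y,t)$ and $b_k(y,t)$ are Lipschitz in $y$ and compactly
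supported in $Q_1$. Moreover, $\p_ta$ is bounded and continuous. In a boundary
chart, $a$ is extended evenly.

Let $h_\pm$ and $\psi_\pm$ be given by Lemma~\ref{lem:reg} for $F_\pm$. The
contributions of the chart are
\[
\Phi_{loc}=\frac12\int a\,(h_+^2-h_-^2)\,dy,\qquad
\varphi(y,\pm s)=\zeta(s)\,S(a\psi_\pm)(y,s)\quad(s>0).
\]
From now on, integrals in a boundary chart are taken over $\{y_1>0\}$. All the
functions just defined are even in $y_1$, so the symmetry of $S$ can still be
used. For $s>0$,
\begin{equation}\label{dS}
\begin{aligned}
\nabla'S(a\psi_\pm)&=S\nabla'(a\psi_\pm),\\
\p_sS(a\psi_\pm)&=S(a\,\p_s\psi_\pm)
+\int\rho(x)\,x\cdot\nabla'(a\psi_\pm)(y+sx,s)\,dx .
\end{aligned}
\end{equation}
Since $|\varphi|\le C|s|$, the function $\varphi$ is Lipschitz across
$\{s=0\}$. Its support lies in a fixed compact subset of $Q_2\times(-1,1)$. Let
$\phi_{loc}=(\varphi/J)\circ\Xi_t^{-1}$, extended by zero. Define $\Phi$ and
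$\phi$ as the sums of $\Phi_{loc}$ and $\phi_{loc}$ over all charts. The first
two bounds in \eqref{size} follow from Lemma~\ref{lem:reg}.

To prove \eqref{chain}, let $\varphi_0$ be a time-independent Lipschitz function
in the chart, supported in that compact set. The function
$\phi_0=(\varphi_0/J)\circ\Xi_t^{-1}$ solves
$\p_t\phi_0+\nabla\cdot(\phi_0B)=0$. Using it in \eqref{cont} for both
solutions, we get
\[
\frac d{dt}\int f\varphi_0\,dy\,ds=\mathcal L_t(\varphi_0)
:=-\int_\Omega\nabla z\cdot\nabla\phi_0+f\,\nabla\cdot(\phi_0B)\,dx .
\]
Since $|\mathcal L_t(\varphi_0)|\le C(1+\|\nabla z\|)\|\varphi_0\|_{H^1}$, the
map $\mathcal L$ is square integrable in time with values in the dual of $H^1$.

In the chart, extend $f$ constantly in time beyond $[0,T]$, and extend
$\mathcal L$ by zero. Mollify both in time at scale $\tau$. The resulting
densities $F_\pm^\tau$ still take values in $[0,1]$. So the preceding
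construction applies to them, and gives $h^\tau_\pm$, $\Phi^\tau_{loc}$ and
$\varphi^\tau$. By \eqref{dh} and the symmetry of $S$,
\begin{align*}
\frac{d\Phi^\tau_{loc}}{dt}
-\frac12\int\p_ta\,\big((h^\tau_+)^2-(h^\tau_-)^2\big)\,dy
=\int\p_tf^\tau\,\varphi^\tau\,dy\,ds=\mathcal L^\tau_t(\varphi^\tau).
\end{align*}
As $\tau\to0$, we have $f^\tau\to f$ in $C([0,T];L^1)$. By
Lemma~\ref{lem:height}, $h_\pm^\tau\to h_\pm$ and $\varphi^\tau\to\varphi$ in
$C([0,T];L^1)$. By Lemma~\ref{lem:reg} and \eqref{dS}, the functions
$\varphi^\tau$ are uniformly Lipschitz in space. Hence they converge weakly in
$L^2(0,T;H^1)$. Since $\mathcal L^\tau\to\mathcal L$ strongly in the dual space,
we may integrate in time and pass to the limit. Summing over the charts gives
\eqref{chain}, where $R_\Phi$ is the sum of the terms
$\frac12\int\p_ta\,(h_+^2-h_-^2)\,dy$.

\subsection{The residual}
\textit{Step 1: The normal part.}
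We have $|S(aF_\pm)-aSF_\pm|\le Cs\,SF_\pm$, and the square of the right side
has integral at most $C\Ev$. Also $\|\psi_\pm\|^2\le C\Ev$ and
$\|(1-\zeta^2)f\|^2\le C\Ev$. Thus \eqref{dS} and \eqref{reg} give
\[
\|\varphi\|^2+\|\nabla'\varphi\|^2+\|\p_s\varphi-af\|^2\le C\E .
\]
In the original variables, this says that
\begin{equation}\label{normal}
\|\phi_{loc}\|^2+\Big\|\nabla\phi_{loc}-f\,\frac aJ\,\nabla s\Big\|^2\le C\E .
\end{equation}
With $\|f\|_{L^1}\le C\E^{1/2}$, this proves the last bound in \eqref{size}.

For $s\ne0$, identity \eqref{split} holds up to an error $O(|s|)$. Furthermore,
$\|sf\|^2\le C\Ev$, and $\int f^2\le\Ev$ outside the tube. In view of
\eqref{normal}, it therefore remains to estimate the integrals
\[
\int b_k\,f\,\p_{y_k}g\,dy\,ds\qquad\text{for }\|\nabla g\|\le1 .
\]

\textit{Step 2: The tangential part.}
Put $\psi(y,\pm s)=\psi_\pm(y,s)$ for $s>0$. This function is Lipschitz on
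$Q_1\times(-1,1)$. By Lemma~\ref{lem:reg},
\[
\|\psi\|^2+\|\nabla'\psi\|^2+\|\p_s\psi-f\|^2\le C\E .
\]
Let $b$ be a Lipschitz function with compact support in $Q_1\times(-1,1)$. If
the chart is a boundary chart and $k=1$, assume also that $b=0$ on $\{y_1=0\}$.
For smooth $g$, and then for $g\in H^1$, integration by parts gives
\[
\int\p_s(b\psi)\,\p_{y_k}g\,dy\,ds=\int\p_{y_k}(b\psi)\,\p_sg\,dy\,ds .
\]
Consequently, for $\|\nabla g\|\le1$,
\begin{equation}\label{null}
\Big|\int b_k\,f\,\p_{y_k}g\,dy\,ds\Big|
\le C\big(\|(b_k-b)f\|+\|b\|_{L^\infty}\E^{1/2}+\|\psi\nabla b\|\big).
\end{equation}
Whenever the choice $b=\zeta b_k$ is allowed, the right side is at most
$C\E^{1/2}$. It is always allowed in case i). Indeed, let $\sigma=0$. At the
contact line, $B$, $\nabla s$ and $\p_{y_k}\Xi_t$ for $k\ge2$ are then tangent
to $\p\Omega$, while $\p_{y_1}\Xi_t$ is not. So \eqref{split} forces $b_1=0$ on
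$\{y_1=0\}$. This proves $\varrho^2\le C\E$ in case i).

\textit{Step 3: Oblique contact.}
Only the case $k=1$ in a boundary chart is left. Take
\[
b=\zeta b_1\vartheta,\qquad\vartheta=\min\Big\{1,\frac{y_1}{|s|+\ell}\Big\}.
\]
By Lemma~\ref{lem:slice}~d),
\[
\|(b_1-b)f\|^2\le C\Ev+C\int_{\{y_1<|s|+\ell\}}|f|\,dy\,ds\le C(\E+\ell).
\]
The gradient of $\vartheta$ vanishes for $y_1>|s|+\ell$, and elsewhere it is at
most $2/(|s|+\ell)$. Since $\psi_\pm\le2h_\pm$,
\[
\|\psi\nabla\vartheta\|^2
\le C\int_{-1}^1\frac{ds}{|s|+\ell}\ \sup_{y_1}\int(h_+^2+h_-^2)\,dy''.
\]
Finally, Lemma~\ref{lem:reg} gives
\[
\sup_{y_1}\int h_\pm^2\,dy''
\le C\|h_\pm\|\big(\|h_\pm\|+\|\nabla h_\pm\|\big)\le C(\Ev\E)^{1/2}.
\]
Inserting these bounds into \eqref{null} proves \eqref{resid}. \qed

\section{Proofs of Proposition~\ref{prop:var} and Corollary~\ref{cor}}

Both proofs rest on the fact that a stress in equilibrium is tangential to the
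surface carrying it. The blow-up argument for this is classical, compare
\cite{AS}.

\begin{lemma}[Tangential stress]\label{lem:stress}
Let $\chi\in BV(\Omega;\{0,1\})$ and $w\in H^1(\Omega)$. Let $\sT$ be a finite
matrix-valued measure on $\overline\Omega$ with
\begin{equation}\label{stress}
\int_{\overline\Omega}\nabla Y:d\sT=\int_\Omega\chi\,\nabla\cdot(wY)\,dx
\qquad\text{for all tangential }Y.
\end{equation}
Then the density $\sT_0=d\sT/d|\nabla\chi|$ satisfies $\sT_0n=0$ at
$|\nabla\chi|$-a.e.\ point. Moreover, $(\sT\llcorner\p\Omega)\nu=0$.
\end{lemma}

\begin{proof}
For $|\nabla\chi|$-a.e.\ $x_0$, two facts hold. First, the blow-ups of $\sT$ at
$x_0$, normalized by $r^{1-d}$, converge to
$\sT_0(x_0)\,\Hd\llcorner n(x_0)^\perp$. This follows from the differentiation
theorem for measures and De~Giorgi's structure theorem
\cite[Theorems~2.22 and~3.59]{AFP}. Second,
$r^{1-d}\int_{B_r(x_0)}|w|+|\nabla w|\,dx\to0$. The corresponding statement
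holds $\Hd$-a.e.\ for every integrable function \cite[Section~2.4.3]{EG}.

Let $Y\in C_c^1(B_1;\R^d)$, and test \eqref{stress} with
$r^{2-d}Y((x-x_0)/r)$. Letting $r\to0$, we obtain
\[
0=\int_{n^\perp}\sT_0(x_0):\nabla Y\,d\Hd
=\sT_0(x_0)n\cdot\int_{n^\perp}\p_nY\,d\Hd .
\]
The last integral can be any vector, so $\sT_0(x_0)n=0$.

For the second claim, take $\beta\in C_c^\infty(\R)$ with $\beta(0)=0$ and
$\beta'(0)=1$, and any $Y\in C^1(\overline\Omega;\R^d)$. The fields
$r\beta(d_\Omega/r)Y$ are tangential and tend to zero uniformly. Their gradients
converge boundedly to $\one_{\p\Omega}\,Y\otimes\nu$. Passing to the limit in
\eqref{stress} gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:var}]
Write $V=V^a+V^s+V^b$. Here $V^b$ is the part over $\p\Omega$. The parts $V^a$
and $V^s$ lie over $\Omega$, and their mass measures are absolutely continuous
and singular, respectively, with respect to $|\nabla\chi|$.

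Apply Lemma~\ref{lem:stress} to the spatial marginal of
$(\Id-p\otimes p)V$. For unit vectors, $e\cdot(\Id-p\otimes p)e\ge0$, with
equality only if $p=\pm e$. Hence $p=\pm n$ holds $V^a$-a.e., and $p=\pm\nu$
holds $V^b$-a.e. Therefore $\int\chi\,\nabla\cdot(wY)\,dx-P'(\chi;Y)$ is a sum of
integrals of functions bounded by $\sqrt d\,\|\nabla Y\|_{L^\infty}$ against the
measures
\[
|V^a|-|\nabla\chi|,\qquad V^s,\qquad|V^b|-\sigma\chi\,\Hd\llcorner\p\Omega .
\]
These measures are nonnegative, and their masses add up to $\Ed$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The first step follows \cite{Chen}.

\textit{Step 1: Compactness.}
The energy inequality bounds $c_\eps$ in $L^\infty(0,T;L^4)$ and in
$C^{1/2}([0,T];H^1(\Omega)^*)$. It also bounds $\nabla w_\eps$ in $L^2$. By
\cite{Modica}, a sequence with bounded $E_\eps$ is precompact in $L^1$, and its
limits lie in $BV(\Omega;\{0,1\})$ with perimeter at most $\liminf E_\eps$.
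Hence, along a subsequence, $c_\eps\to\chi$ in $C([0,T];L^2)$, with
$\chi(t)\in BV(\Omega;\{0,1\})$.

Let $e_\eps$ be the energy density, and put
$\sM_\eps=\eps\nabla c_\eps\otimes\nabla c_\eps$. Multiplying the second equation
in \eqref{CH} by $Y\cdot\nabla c_\eps$ gives, for tangential $Y$,
\begin{equation}\label{stresseps}
\int_\Omega\nabla Y:(e_\eps\Id-\sM_\eps)\,dx
=\int_\Omega c_\eps\,\nabla\cdot(w_\eps Y)\,dx .
\end{equation}
The set $\{\chi(t):0\le t\le T\}$ is compact in $L^2$. By conservation of mass,
it contains no constant function. So there are finitely many
$Y\in C_c^\infty(\Omega;\R^d)$ such that, for small $\eps$ and each $t$, one of
them satisfies $\int c_\eps(t)\,\nabla\cdot Y\ge1$. Then \eqref{stresseps} and
Poincar\'e's inequality bound the mean of $w_\eps$ by
$C(1+\|\nabla w_\eps\|)$.

Along a further subsequence, $w_\eps\rightharpoonup w$ in $L^2(0,T;H^1)$. Also
$e_\eps$ and $\sM_\eps$ converge weakly-$*$ to time-dependent measures $\mu_t$
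and $\sM_t$ on $\overline\Omega$, with $\sM_t\ge0$ and $\tr\sM_t\le2\mu_t$. Set
$u=w$, $E(t)=\mu_t(\overline\Omega)$ and $E_0=P(\bar\chi(0))$. Then \eqref{cont}
holds, and \eqref{diss} follows by lower semicontinuity. For a.e.\ $t$, identity
\eqref{stress} holds with $\sT=\mu\,\Id-\sM$.

\textit{Step 2: The defect inequality.}
Let $\Psi(c)=\int_0^c\sqrt{2W}$, so that $\Psi(c_\eps)\to\chi$ in $L^1$. For a
constant unit vector $p$, Young's inequality gives
\[
2p\cdot\nabla\Psi(c_\eps)\le\tfrac2\eps W(c_\eps)+\eps(p\cdot\nabla c_\eps)^2
=2e_\eps-\tr\sM_\eps+p\cdot\sM_\eps p .
\]
We pass to the limit for a countable dense set of vectors $p$. For a.e.\ $t$,
the densities $\mu_0$ and $\sM_0$ of $\mu$ and $\sM$ with respect to
$|\nabla\chi|$ then satisfy
\[
2\le2\mu_0-\tr\sM_0+n\cdot\sM_0n .
\]
By Lemma~\ref{lem:stress}, $\sM_0n=\mu_0n$. Thus
$\sM_0=\mu_0\,n\otimes n+\sM'$ with $\sM'\ge0$ and $\sM'n=0$. The last display
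becomes $\tr\sM'\le2(\mu_0-1)$. Hence $\mu_0\ge1$ and
\[
|\sT_0-(\Id-n\otimes n)|\le(\sqrt d+2)(\mu_0-1).
\]
The singular part of $\sT$ is bounded by $\sqrt d+2$ times the singular part of
$\mu$. This proves \eqref{defect} with $\kappa=\sqrt d+2$. So $(\chi,E,w,w)$ is
a dissipative solution.

\textit{Step 3: Conclusion.}
By Theorem~\ref{thm}, $\chi=\bar\chi$ and $w=\bar u$. Hence the whole family
converges. For every $t$, the energy inequality gives
\begin{align*}
\limsup_{\eps\to0}\Big(E_\eps(c_\eps(t))+\int_0^t\|\nabla w_\eps\|^2\,dt'\Big)
&\le P(\bar\chi(0))\\
&=P(\bar\chi(t))+\int_0^t\|\nabla\bar u\|^2\,dt' .
\end{align*}
Each of the two terms on the left is lower semicontinuous, so each converges to
its counterpart on the right. For $t=T$, this turns the weak convergence of
$\nabla w_\eps$ into strong convergence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARW} H.~Abels, M.~Rauchecker, M.~Wilke,
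Well-posedness and qualitative behaviour of the Mullins--Sekerka problem with
ninety-degree angle boundary contact, \emph{Math. Ann.} 381 (2021);
arXiv:1902.03611.

\bibitem{ABC} N.~D.~Alikakos, P.~W.~Bates, X.~Chen,
Convergence of the Cahn--Hilliard equation to the Hele-Shaw model,
\emph{Arch. Ration. Mech. Anal.} 128 (1994).

\bibitem{AFP} L.~Ambrosio, N.~Fusco, D.~Pallara,
\emph{Functions of Bounded Variation and Free Discontinuity Problems},
Oxford University Press, 2000.

\bibitem{AS} L.~Ambrosio, H.~M.~Soner,
A measure theoretic approach to higher codimension mean curvature flows,
\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 25 (1997).

\bibitem{Chen} X.~Chen,
Global asymptotic limit of solutions of the Cahn--Hilliard equation,
\emph{J. Differential Geom.} 44 (1996).

\bibitem{CHY} X.~Chen, J.~Hong, F.~Yi,
Existence, uniqueness, and regularity of classical solutions of the
Mullins--Sekerka problem, \emph{Comm. Partial Differential Equations} 21 (1996).

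\bibitem{ES} J.~Escher, G.~Simonett,
Classical solutions for Hele-Shaw models with surface tension,
\emph{Adv. Differential Equations} 2 (1997).

\bibitem{EG} L.~C.~Evans, R.~F.~Gariepy,
\emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{FGSW} E.~Feireisl, P.~Gwiazda, A.~\'Swierczewska-Gwiazda, E.~Wiedemann,
Dissipative measure-valued solutions to the compressible Navier--Stokes system,
\emph{Calc. Var. Partial Differential Equations} 55 (2016).

\bibitem{FH} J.~Fischer, S.~Hensel,
Weak-strong uniqueness for the Navier--Stokes equation for two fluids with
surface tension, \emph{Arch. Ration. Mech. Anal.} 236 (2020).

\bibitem{FHLSmcf} J.~Fischer, S.~Hensel, T.~Laux, T.~M.~Simon,
The local structure of the energy landscape in multiphase mean curvature flow:
weak-strong uniqueness and stability of evolutions, arXiv:2003.05478.

\bibitem{FHLS} J.~Fischer, S.~Hensel, T.~Laux, T.~M.~Simon,
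A weak-strong uniqueness principle for the Mullins--Sekerka equation,
arXiv:2404.02682.

\bibitem{HL} S.~Hensel, T.~Laux,
BV solutions for mean curvature flow with constant contact angle: Allen--Cahn
approximation and weak-strong uniqueness, arXiv:2112.11150.

\bibitem{HMa} S.~Hensel, A.~Marveggio,
Weak-strong uniqueness for the Navier--Stokes equation for two fluids with
ninety degree contact angle and same viscosities, arXiv:2112.11154.

\bibitem{HMo} S.~Hensel, M.~Moser,
Convergence rates for the Allen--Cahn equation with boundary contact energy:
the non-perturbative regime, arXiv:2112.11173.

\bibitem{HS} S.~Hensel, K.~Stinson,
Weak solutions of Mullins--Sekerka flow as a Hilbert space gradient flow,
\emph{Arch. Ration. Mech. Anal.} 248 (2024), no.~8; arXiv:2206.08246.

\bibitem{Le1} N.~Q.~Le,
A Gamma-convergence approach to the Cahn--Hilliard equation,
\emph{Calc. Var. Partial Differential Equations} 32 (2008).

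\bibitem{Le2} N.~Q.~Le,
On the convergence of the Ohta--Kawasaki equation to motion by nonlocal
Mullins--Sekerka law, \emph{SIAM J. Math. Anal.} 42 (2010); arXiv:0912.0219.

\bibitem{LS} S.~Luckhaus, T.~Sturzenhecker,
Implicit time discretization for the mean curvature flow equation,
\emph{Calc. Var. Partial Differential Equations} 3 (1995).

\bibitem{Modica} L.~Modica,
The gradient theory of phase transitions and the minimal interface criterion,
\emph{Arch. Ration. Mech. Anal.} 98 (1987).

\bibitem{MS} W.~W.~Mullins, R.~F.~Sekerka,
Morphological stability of a particle growing by diffusion or heat flow,
\emph{J. Appl. Phys.} 34 (1963).

\bibitem{Roeger} M.~R\"oger,
Existence of weak solutions for the Mullins--Sekerka flow,
\emph{SIAM J. Math. Anal.} 37 (2005).

\end{thebibliography}

\end{document}
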